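\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcounter{remarkcount}
\newcommand{\remark}{\stepcounter{remarkcount}\paragraph{Remark \theremarkcount.}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PO}{\mathit{PO}}
\newcommand{\RD}{\mathit{RD}}
\newcommand{\ES}{\mathit{ES}}
\newcommand{\CW}{\mathit{CW}}
\newcommand{\mm}{\mathit{mm}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}

\title{Weak Strategyproofness Is Compatible with\\ Condorcet-Consistency and Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized voting rule, or social decision scheme (SDS), is weakly strategyproof if no voter can obtain a stochastically dominant lottery by misreporting. \citet{BL25} proved that, for strict preferences, no even-chance SDS combines this property with Condorcet-consistency and \emph{ex post} efficiency, and they conjectured that no SDS at all does. We disprove this conjecture for all numbers $n$ of voters and $m$ of alternatives. One explicit counterexample chooses the Condorcet winner if there is one and otherwise draws a Pareto-optimal alternative according to fixed, almost equal weights. We then show that the three axioms can also be met by an anonymous and neutral SDS. Moreover, \emph{ex post} efficiency can be strengthened to \emph{ex ante} efficiency while keeping either anonymity or neutrality, and while keeping both if $n\geq 2m^4$.
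\end{abstract}

\section{Introduction}

A voting rule should not reward voters for misrepresenting their preferences. It should also never select an alternative that all voters would like to replace with the same other alternative (\emph{ex post efficiency}), and it should select an alternative that wins all its majority comparisons whenever there is one (\emph{Condorcet-consistency}). Whether a randomized rule, or social decision scheme (SDS), can meet these three demands depends on how voters compare lotteries. If the truthful outcome has to be optimal for every utility function that fits the voter's ranking, only random dictatorships are strategyproof and \emph{ex post} efficient \citep{Gib77}, and these rules are not Condorcet-consistent.

\emph{Weak strategyproofness} \citep{PS86,BM01} asks for less. It only forbids misreports that are profitable for all such utility functions at once. \citet{BL25} showed that this leaves room for a large class of rules when preferences are strict. Their class contains \emph{ex post} efficient SDSs, as well as Condorcet-consistent SDSs that put arbitrarily little probability on Pareto-dominated alternatives. They did not find an SDS with both properties. Instead, they proved that there is none among the even-chance SDSs (for $m\geq5$ alternatives and an odd number $n\geq 5$ of voters), and none among the neutral SDSs for variable electorates that only depend on the majority margins (for $m\geq 5$). This led them to conjecture that weak strategyproofness, Condorcet-consistency, and \emph{ex post} efficiency are incompatible in general.

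In this paper, we show that the three axioms are compatible, and that they remain so under considerably stronger requirements.

\paragraph{Our contribution.} Table~\ref{tab:summary} lists our results. Theorem~\ref{thm:maximin} gives an explicit family of anonymous SDSs that satisfy the three axioms for all $m$ and $n$. Some of these SDSs are arbitrarily close to an even-chance SDS, and others are arbitrarily close to the maximin rule. Thus, the approximate efficiency obtained by \citeauthor{BL25} can be made exact, and their impossibility theorem for even-chance SDSs does not survive arbitrarily small deviations from uniform lotteries.

These rules give different weights to different alternatives, so one may suspect that the conjecture holds at least for rules that treat all voters and all alternatives equally. Theorem~\ref{thm:neutral} shows that it does not, again for all $m$ and $n$.

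Finally, we replace \emph{ex post} efficiency with \emph{ex ante} efficiency, which also rules out unanimous improvements between lotteries. For all $m$ and $n$, this stronger axiom can be satisfied together with weak strategyproofness, Condorcet-consistency, and either anonymity or neutrality (Theorem~\ref{thm:exante}). If $n\geq 2m^4$, all five axioms can be satisfied at once (Theorem~\ref{thm:all}). We do not know whether this bound on $n$ can be dropped.

\paragraph{Related work.} The closest work is that of \citet{BL25}. Our proof of Theorem~\ref{thm:maximin} builds on their argument for score-based SDSs, which tracks a voter's best alternative when the total score rises and her worst alternative when it falls. That the set of Pareto-optimal alternatives has good incentive properties goes back to \citet{Fel79}. Our other constructions add terms of rapidly decreasing size to the uniform random dictatorship, a device familiar from virtual implementation \citep{AM92}. One of these terms imitates the payments of \citet{Gro73}, and another one uses maximal lotteries \citep{Fis84}.

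Several impossibility theorems mark the limits of what can be achieved. Condorcet-consistency is incompatible with strategyproofness for a single utility function and its renamings if $m\geq4$ and there are enough voters \citep{Led25}, and also with strategyproofness for pairwise comparison preferences \citep{BLS23}. If voters may report ties, weak strategyproofness conflicts with Condorcet-consistency \citep{Bra15}, and it conflicts with \emph{ex ante} efficiency for anonymous and neutral SDSs \citep{BBEG18}. \citet{Bra26} has recently shown that the last result does not need neutrality. Theorems~\ref{thm:exante} and~\ref{thm:all} show that the picture for strict preferences is very different. We are not aware of any earlier resolution of the conjecture.

\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of voters and a set $A=\{a_1,\dots,a_m\}$ of $m\geq2$ alternatives. Each voter $i$ reports a strict ranking $\succ_i$ of $A$, and $x\succeq_i y$ means that $x\succ_i y$ or $x=y$. A \emph{profile} $R$ consists of one ranking per voter, and $\mathcal L^N$ is the set of all profiles. We write $R|_C$ for the restriction of $R$ to a set $C\subseteq A$ and $T(R)$ for the set of alternatives that some voter ranks first. The number of voters who prefer $x$ to $y$ is $n_R(x,y)$, and $M_R(x,y)=n_R(x,y)-n_R(y,x)$ is the \emph{majority margin}.

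For $v\in\mathbb R^A$ and $X\subseteq A$, let $v(X)=\sum_{x\in X}v(x)$. A \emph{lottery} is a vector $p\geq0$ with $p(A)=1$, and $\supp p$ is its support. We denote the indicator vector of $X$ by $\one_X$, that of $\{x\}$ by $\one_x$, and the uniform lottery on $X$ by $u_X$. A \emph{social decision scheme (SDS)} on a domain $\D\subseteq\mathcal L^N$ maps every profile in $\D$ to a lottery. Unless stated otherwise, the domain is $\mathcal L^N$. For any map $g:\D\to\mathbb R^A$, we write $g(R,x)$ and $g(R,X)$ for $g(R)(x)$ and $g(R)(X)$. An SDS is \emph{even-chance} if it only returns lotteries of the form $u_X$. The \emph{uniform random dictatorship} $\RD$ gives each alternative the share of voters who rank it first.

\subsection{Strategyproofness}

The \emph{upper contour sets} of voter $i$ are the sets $U_i(x)=\{y\in A\colon y\succeq_i x\}$. She weakly prefers a lottery $p$ to a lottery $q$ if $p(U)\geq q(U)$ for all her upper contour sets $U$, and she strictly prefers $p$ if, in addition, $p\neq q$.

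A \emph{deviation} of voter $i$ is a pair $(R,R')$ of profiles that agree on all other voters. We regard her ranking $\succ_i$ in $R$ as the true one. An SDS $f$ on $\D$ is \emph{weakly strategyproof} if there is no deviation within $\D$ such that the deviating voter strictly prefers $f(R')$ to $f(R)$. We say that a map $g:\D\to\mathbb R^A$ \emph{deters} the deviation if
\[
g(R',U)<g(R,U)\quad\text{for some upper contour set $U$ of $\succ_i$.}
\]
Hence, $f$ is weakly strategyproof if and only if it deters every deviation that changes its outcome. We will often use that, for every deviation of voter $i$,
\begin{equation}\label{eq:margin}
x\succ_i y\quad\text{implies}\quad n_R(x,y)-1\leq n_{R'}(x,y)\leq n_R(x,y).
\end{equation}
In particular, a deviation changes each margin by at most $2$, and it can only lower $M_R(x,y)$ if $x\succ_i y$.

\subsection{Further Axioms}

\paragraph{Anonymity and neutrality.} An SDS is \emph{anonymous} if renaming the voters does not affect its outcome, and \emph{neutral} if renaming the alternatives in a profile renames them in the outcome accordingly. We use the same terms for maps that return vectors or sets.

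\paragraph{\emph{Ex post} efficiency.} An alternative $x$ \emph{Pareto-dominates} $y$ if all voters prefer $x$ to $y$. The set of undominated, or \emph{Pareto-optimal}, alternatives is $\PO(R)$. It contains $T(R)$, and every other alternative is Pareto-dominated by one of its elements. An SDS $f$ is \emph{ex post efficient} if $\supp f(R)\subseteq\PO(R)$ for all $R$.

\paragraph{\emph{Ex ante} efficiency.} A lottery $p$ is \emph{ex ante efficient} (or SD-efficient) in $R$ if there is no lottery $q\neq p$ that all voters weakly prefer to $p$. An SDS is \emph{ex ante} efficient if all its outcomes are. This implies \emph{ex post} efficiency.

\paragraph{Condorcet-consistency.} An alternative $x$ is the \emph{Condorcet winner} of $R$ if $M_R(x,y)>0$ for all $y\neq x$. An SDS is \emph{Condorcet-consistent} if it returns $\one_x$ in this case. Let $\D_0$ be the set of profiles without a Condorcet winner, and note that $|T(R)|\geq2$ for all $R\in\D_0$. Every SDS $f$ on $\D_0$ has a unique Condorcet-consistent extension $f^{\CW}$ to $\mathcal L^N$. This extension inherits anonymity and neutrality from $f$. It also inherits both notions of efficiency, because $\one_x$ is \emph{ex ante} efficient whenever $x$ is Pareto-optimal.

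\section{Results}

We treat \emph{ex post} efficiency in Section~\ref{sec:expost} and \emph{ex ante} efficiency in Section~\ref{sec:exante}. The main text explains the ideas, and the appendix contains all remaining proofs.

\subsection{Possibility Theorems for \emph{Ex Post} Efficiency}\label{sec:expost}

Our first rules are based on the \emph{maximin score} $\mm(R,x)=\min_{y\neq x}n_R(x,y)$, which is positive exactly if $x$ is Pareto-optimal. A \emph{weight family} $w$ consists of a nondecreasing function $w_x:\{0,\dots,n\}\to\mathbb R$ with $w_x(0)=0<w_x(1)$ for each $x\in A$. It is \emph{generic} if
\[
\sum_{x\in A}w_x(k_x)=\sum_{x\in A}w_x(k'_x)\quad\text{implies}\quad w_x(k_x)=w_x(k'_x)\text{ for all }x\in A.
\]
Given $w$, we define an SDS $f_w$ on $\D_0$ by
\[
f_w(R,x)=\frac{w_x(\mm(R,x))}{\sum_{y\in A}w_y(\mm(R,y))}.
\]

Here are two examples, both of which are generic because binary expansions are unique. First, let $w_{a_j}(k)=1+\varepsilon2^{-j}$ for all $k\geq1$, where $0<\varepsilon<1$. Then $f_w$ draws a Pareto-optimal alternative according to fixed weights, and it tends to $u_{\PO(R)}$ as $\varepsilon\to0$. Second, let $w_{a_j}(k)=2^{j+Lk}$ for all $k\geq1$, where $L\geq m$ is an integer. Then $f_w$ selects an alternative of highest maximin score with probability at least $1-m2^{m-L}$.

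\begin{restatable}{theorem}{thmmaximin}\label{thm:maximin}
For all $m$ and $n$ and every generic weight family $w$, the SDS $f_w^{\CW}$ is weakly strategyproof, Condorcet-consistent, \emph{ex post} efficient, and anonymous.
\end{restatable}
\begin{proof}
Only weak strategyproofness is not immediate. We prove here that $f_w$ is weakly strategyproof on $\D_0$. Deviations that involve a Condorcet winner are handled in Appendix~\ref{app:maximin}.

Consider a deviation $(R,R')$ of voter $i$ within $\D_0$, and let $t$ be her favorite alternative in $R$. Put $s(x)=w_x(\mm(R,x))$ and $s'(x)=w_x(\mm(R',x))$. If $s'(A)=s(A)$, then $s'=s$ by genericity, so the outcome does not change. If $s'(A)>s(A)$, we note that $s(t)>0$ and that $s'(t)\leq s(t)$ by \eqref{eq:margin}. Hence, the probability of $t$ drops and the deviation is deterred.

Now suppose that $s'(A)<s(A)$. Let $x$ be voter $i$'s worst alternative in $\PO(R)$, and let $k=\mm(R,x)$. Since $|\PO(R)|\geq2$, we have $x\neq t$ and thus $k\leq n_R(x,t)\leq n-1$. We claim that $n_{R'}(x,z)\geq k$ for all $z\neq x$. If $z\succ_i x$, this follows from \eqref{eq:margin}. If $x\succ_i z$, then $z$ is Pareto-dominated in $R$ by some $y\in\PO(R)$. If $y=x$, we have $n_R(x,z)=n\geq k+1$. Otherwise, $y\succ_i x$. Every voter who prefers $x$ to $y$ also prefers $x$ to $z$, and so does voter $i$. Hence, $n_R(x,z)\geq n_R(x,y)+1\geq k+1$. In both cases, \eqref{eq:margin} yields the claim.

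It follows that $s'(x)\geq s(x)>0$. For the set $L=\{y\in A\colon x\succeq_i y\}$, we obtain
\[
f_w(R',L)\geq\frac{s'(x)}{s'(A)}>\frac{s(x)}{s(A)}=f_w(R,L).
\]
So the upper contour set $A\setminus L$ loses probability, and the deviation is deterred.
\end{proof}

Theorem~\ref{thm:maximin} refutes the conjecture. To see how it escapes the impossibility for even-chance SDSs, consider the last step in the proof of Theorem~3 of \citet{BL25}. There, a voter with the ranking $e,d,c,a,b$ changes the set of Pareto-optimal alternatives from $\{a,b,c,e\}$ to $\{a,b,d,e\}$, which is profitable if both lotteries are uniform. Under our first example, the probability of her best alternative $e$ falls if $d$ is heavier than $c$, and the probability of her worst alternative $b$ rises if $d$ is lighter than $c$.

This argument depends on treating $c$ and $d$ differently. Symmetry cannot be restored by averaging over all renamings of the alternatives, since this turns our first example into an even-chance SDS. The next theorem therefore needs a different construction.

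\begin{restatable}{theorem}{thmneutral}\label{thm:neutral}
For all $m$ and $n$, there is an anonymous, neutral, weakly strategyproof, and Condorcet-consistent SDS $f$ with $\supp f(R)=\PO(R)$ for all $R\in\D_0$. In particular, $f$ is \emph{ex post} efficient.
\end{restatable}
\begin{proof}[Proof sketch]
On $\D_0$, the SDS has the form $\RD+\varepsilon g_1+\varepsilon^2g_2+\cdots$. For small $\varepsilon$, it suffices that the first term affected by a deviation deters it. We enlarge the support in rounds, starting with $T(R)$. Given the current support $C$, a Borda term deters all deviations that change $R|_C$. In the next term, suitable coalitions select an alternative outside $C$ that minimizes a weighted sum of their costs. Since the rankings of $C$ are now fixed, shifts of probability within $C$ can serve as Groves payments that make this selection truthful. A diagonal dominance argument shows that such a coalition exists as long as $C\neq\PO(R)$.
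\end{proof}

\remark The scores $w_x(\mm(R,x))$ are localized and monotonic in the sense of \citet{BL25}, but they need not be balanced. In their proof, balancedness controls alternatives of score zero and deviations that preserve the total score. In the proof of Theorem~\ref{thm:maximin}, the minimum in the maximin score does the first job and genericity does the second.

\subsection{Possibility Theorems for \emph{Ex Ante} Efficiency}\label{sec:exante}

A lottery with support $\PO(R)$ may fail \emph{ex ante} efficiency, so we now need smaller supports. It turns out that weak strategyproofness hardly restricts the support once three different alternatives are ranked first.

\begin{restatable}{theorem}{thmexante}\label{thm:exante}
For all $m$ and $n$, the following claims hold.
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item There is an anonymous SDS that is weakly strategyproof, Condorcet-consistent, and \emph{ex ante} efficient.
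\item There is a neutral SDS that is weakly strategyproof, Condorcet-consistent, and \emph{ex ante} efficient.
\end{enumerate}
\end{restatable}
\begin{proof}[Proof sketch]
Suppose that $|T(R)|\geq3$. Moving probability from a voter's second-best alternative in $T(R)$ to the other alternatives in $T(R)$ yields a lottery that she cannot compare with the original one. We let the size of this shift encode her entire ranking. Then every deviation is deterred by a term that only involves $T(R)$, and the last term can add any alternatives to the support. We add those that occur in maximal lotteries. This support is \emph{ex ante} efficient, and it is large enough to deter deviations that destroy a Condorcet winner.
\end{proof}

The encoding in this proof refers either to the names of the alternatives or to the ranking of a distinguished voter. Neither is available under anonymity and neutrality, where a deviation may lead to a renamed copy of the original profile. Our last theorem overcomes this difficulty for electorates of polynomial size in $m$.

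\begin{restatable}{theorem}{thmall}\label{thm:all}
Assume that $n\geq2m^4$. There is an anonymous and neutral SDS that is weakly strategyproof, Condorcet-consistent, and \emph{ex ante} efficient.
\end{restatable}
\begin{proof}[Proof sketch]
We group the voters by their second-best alternative in $T(R)$ and encode the subprofile of each group up to renaming. Any sequence of deviations that this does not deter changes each margin by less than $2m^3$. We then consider the set $Q$ of alternatives that come close to being a Condorcet winner in some profile reachable by such a sequence. For $n\geq2m^4$, this set is an \emph{ex ante} efficient support. If $R|_Q$ has no Condorcet winner, we add $Q$ to the support. Otherwise, we add this winner and, if necessary, some of its strongest opponents.
\end{proof}

\remark The five axioms of Theorem~\ref{thm:all} are also compatible if $n\leq4$ or $m\leq4$ (see Appendix~\ref{app:exante}; \citet[Remark~3]{BL25} give rules for these cases under \emph{ex post} efficiency). Thus, the only cases we leave open are those with $m\geq5$ and $5\leq n<2m^4$.

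\remark Theorems~\ref{thm:neutral} to~\ref{thm:all} are existence results. In the absence of a Condorcet winner, their SDSs are small perturbations of $\RD$, and many deviations are deterred only by a tiny change in probability. A voter who knows her utility function may well gain by misreporting. By the result of \citet{Led25}, this last drawback cannot be avoided by any Condorcet-consistent SDS.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
& Anonymous & Neutral & Anonymous and neutral\\
\midrule
\emph{ex post} efficiency & all $m,n$ (Thm~\ref{thm:maximin}) & all $m,n$ (Thm~\ref{thm:neutral}) & all $m,n$ (Thm~\ref{thm:neutral})\\
\emph{ex ante} efficiency & all $m,n$ (Thm~\ref{thm:exante}) & all $m,n$ (Thm~\ref{thm:exante}) & $n\geq2m^4$ (Thm~\ref{thm:all}),\\
& & & $n\leq 4$, or $m\leq4$ (Remark~2)\\
\bottomrule
\end{tabular}
\caption{Values of $m$ and $n$ for which we construct a weakly strategyproof and Condorcet-consistent SDS for strict preferences with the given efficiency and symmetry properties.}
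\label{tab:summary}
\end{table}

\section{Conclusion}

We have shown that, for strict preferences, weak strategyproofness is compatible with Condorcet-consistency and \emph{ex post} efficiency for all numbers of voters and alternatives, even under anonymity and neutrality. The impossibility theorems of \citet{BL25} for strict preferences thus depend on their restrictions to even-chance and to margin-based rules. Moreover, \emph{ex ante} efficiency can be achieved if one of the two symmetry axioms is dropped or the electorate is large enough.

Two questions remain. The first is whether Theorem~\ref{thm:all} holds for all $n$. The second is whether there is an anonymous and neutral SDS that satisfies the three axioms of the conjecture and is as simple as the rules in Theorem~\ref{thm:maximin}.

\begin{thebibliography}{99}
\bibitem[Abreu and Matsushima(1992)]{AM92} D.~Abreu and H.~Matsushima. Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica}, 60(5):993--1008, 1992.
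\bibitem[Aziz et~al.(2018)]{ABBB18} H.~Aziz, F.~Brandl, F.~Brandt, and M.~Brill. On the tradeoff between efficiency and strategyproofness. \emph{Games and Economic Behavior}, 110:1--18, 2018.
\bibitem[Barber\`a(1979)]{Bar79} S.~Barber\`a. Majority and positional voting in a probabilistic framework. \emph{Review of Economic Studies}, 46(2):379--389, 1979.
\bibitem[Bogomolnaia and Moulin(2001)]{BM01} A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100(2):295--328, 2001.
\bibitem[Brandl et~al.(2018)]{BBEG18} F.~Brandl, F.~Brandt, M.~Eberl, and C.~Geist. Proving the incompatibility of efficiency and strategyproofness via SMT solving. \emph{Journal of the ACM}, 65(2):1--28, 2018.
\bibitem[Brandt(2015)]{Bra15} F.~Brandt. Set-monotonicity implies Kelly-strategyproofness. \emph{Social Choice and Welfare}, 45(4):793--804, 2015.
\bibitem[Brandt(2026)]{Bra26} F.~Brandt. The power of small coalitions in efficient and strategyproof social choice. arXiv:2612.47219.
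\bibitem[Brandt and Lederer(2025)]{BL25} F.~Brandt and P.~Lederer. Weak strategyproofness in randomized social choice. In \emph{Proceedings of the 39th AAAI Conference on Artificial Intelligence}, pages 13667--13674, 2025. arXiv:2412.11977.
\bibitem[Brandt et~al.(2023)]{BLS23} F.~Brandt, P.~Lederer, and W.~Suksompong. Incentives in social decision schemes with pairwise comparison preferences. \emph{Games and Economic Behavior}, 142:266--291, 2023.
\bibitem[Dutta and Laslier(1999)]{DL99} B.~Dutta and J.-F.~Laslier. Comparison functions and choice correspondences. \emph{Social Choice and Welfare}, 16(4):513--532, 1999.
\bibitem[Feldman(1979)]{Fel79} A.~Feldman. Manipulation and the Pareto rule. \emph{Journal of Economic Theory}, 21:473--482, 1979.
\bibitem[Fishburn(1984)]{Fis84} P.~C. Fishburn. Probabilistic social choice based on simple voting comparisons. \emph{Review of Economic Studies}, 51(4):683--692, 1984.
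\bibitem[Gibbard(1977)]{Gib77} A.~Gibbard. Manipulation of schemes that mix voting with chance. \emph{Econometrica}, 45(3):665--681, 1977.
\bibitem[Groves(1973)]{Gro73} T.~Groves. Incentives in teams. \emph{Econometrica}, 41(4):617--631, 1973.
\bibitem[Lederer(2025)]{Led25} P.~Lederer. Strategyproof randomized social choice for restricted sets of utility functions. arXiv:2508.16195, 2025.
\bibitem[Postlewaite and Schmeidler(1986)]{PS86} A.~Postlewaite and D.~Schmeidler. Strategic behaviour and a notion of ex ante efficiency in a voting model. \emph{Social Choice and Welfare}, 3(1):37--57, 1986.
\bibitem[Rochet(1987)]{Roc87} J.-C.~Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics}, 16(2):191--200, 1987.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

Each of the following subsections completes the proof of one theorem. Auxiliary lemmas are stated where they are first needed.

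\subsection{Proof of Theorem~\ref{thm:maximin}}\label{app:maximin}

Call $x$ a \emph{contender} in $R$ if $M_R(x,y)\geq-1$ for all $y$. Call $y\neq x$ a \emph{challenger} of $x$ in $R$ if $M_R(y,x)\geq0$. The next lemma reduces all our theorems to the domain $\D_0$.

\begin{lemma}\label{lem:condorcet}
Let $f$ be a weakly strategyproof SDS on $\D_0$ such that, for all $R\in\D_0$,
\begin{enumerate}[label=(C\arabic*),itemsep=0pt,leftmargin=3em]
\item $T(R)\subseteq\supp f(R)$, and
\item every contender in $R$ has a challenger in $\supp f(R)$.
\end{enumerate}
Then $f^{\CW}$ is weakly strategyproof. Both conditions hold at $R\in\D_0$ if $\supp f(R)=\PO(R)$, and also if $\supp f(R)=T(R)$ and $|T(R)|=2$.
\end{lemma}
\begin{proof}
Consider a deviation $(R,R')$ of voter $i$ that does not stay within $\D_0$.

\emph{Case 1: $R$ and $R'$ have Condorcet winners $x$ and $x'$.} If $x\neq x'$, the margin of $x$ over $x'$ has decreased. So $x\succ_i x'$ by \eqref{eq:margin}, and $U_i(x)$ loses probability.

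\emph{Case 2: $R$ has a Condorcet winner $x$, and $R'\in\D_0$.} By \eqref{eq:margin}, $x$ is a contender in $R'$. By (C2), it has a challenger $y\in\supp f(R')$. The margin of $x$ over $y$ has decreased, so $x\succ_i y$ and $U_i(x)$ loses probability.

\emph{Case 3: $R\in\D_0$, and $R'$ has a Condorcet winner $x$.} If $x$ were the favorite alternative of voter $i$ in $R$, it would be the Condorcet winner of $R$ by \eqref{eq:margin}. Hence, her favorite alternative has probability $0$ in $R'$, whereas it has positive probability in $R$ by (C1).

For the last claim, (C1) is clear, so fix $R\in\D_0$ and $x\in A$. Since $x$ is not a Condorcet winner, it has a challenger $y$. Let $y'\in\PO(R)$ be equal to $y$ or Pareto-dominate it. Every voter who prefers $y$ to $x$ also prefers $y'$ to $x$, so $y'$ is a challenger of $x$. If $|T(R)|=2$, each alternative in $T(R)$ is ranked first by exactly half of the voters and therefore challenges all other alternatives.
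\end{proof}

\thmmaximin*
\begin{proof}
We showed in Section~\ref{sec:expost} that $f_w$ is weakly strategyproof on $\D_0$. Since $\supp f_w(R)=\PO(R)$, Lemma~\ref{lem:condorcet} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:neutral}}

We first formalize how terms of decreasing size, which we call \emph{layers}, are combined.

\begin{lemma}\label{lem:layers}
Let $g_0$ be an SDS on $\D$, and let $g_1,\dots,g_r:\D\to\mathbb R^A$ satisfy $g_\ell(R,A)=0$ for all $R$ and all $\ell\geq1$. Assume that
\begin{enumerate}[label=(L\arabic*),itemsep=0pt,leftmargin=3em]
\item for all $R$ and $x$, the first nonzero number among $g_0(R,x),\dots,g_r(R,x)$, if any, is positive, and
\item if a deviation within $\D$ changes some layer, the first layer that it changes deters it.
\end{enumerate}
For all sufficiently small $\varepsilon>0$, the map $f=\sum_{\ell=0}^r\varepsilon^\ell g_\ell$ is a weakly strategyproof SDS on $\D$. The support of $f(R)$ consists of all $x$ with $g_\ell(R,x)\neq0$ for some $\ell$. If all layers are anonymous or neutral, so is $f$.
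\end{lemma}
\begin{proof}
The quantities $f(R,x)$ and $f(R',U)-f(R,U)$ form a finite set of polynomials in $\varepsilon$. For small $\varepsilon>0$, each nonzero one has the sign of its nonzero coefficient of lowest order. Now (L1) shows that $f(R)$ is a lottery with the stated support, and (L2) shows that $f$ deters every deviation that changes its outcome. The last claim is clear.
\end{proof}

We will always take $g_0=\RD$. A deviation changes $\RD$ exactly if it changes the voter's favorite alternative, and it is deterred in this case. Otherwise, $T(R)=T(R')$.

Our second standard layer is a centered version of the randomized Borda rule \citep[see][]{Bar79}. For $C\subseteq A$, let $B^C(R,x)=\sum_{y\in C}M_R(x,y)$ if $x\in C$, and $B^C(R,x)=0$ otherwise. Note that $B^C(R,A)=0$.

\begin{lemma}\label{lem:borda}
A deviation with $R|_C=R'|_C$ does not change $B^C$, and every other deviation is deterred by $B^C$.
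\end{lemma}
\begin{proof}
A voter who ranks $x$ in position $\rho$ within $C$ contributes $|C|+1-2\rho$ to $B^C(R,x)$. This gives the first claim. If voter $i$ changes her ranking of $C$, let $x$ be her truly best alternative in $C$ whose position within $C$ changes. All better alternatives in $C$ keep their positions, so $x$ moves down. Hence, $B^C(R',U_i(x))<B^C(R,U_i(x))$.
\end{proof}

The key step is a layer that enlarges the support without distinguishing any voter or alternative. Its construction adapts the payments of \citet{Gro73} and the link between truthfulness and convexity \citep{Roc87}.

\begin{lemma}\label{lem:extension}
For every nonempty $C\subseteq A$, there is a map $E^C:\mathcal L^N\to\mathbb R^A$ with $E^C(R,A)=0$ for all $R$ and the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $x\notin C$, then $E^C(R,x)\geq0$, with equality if $x\notin\PO(R)$.
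\item Every deviation with $R|_C=R'|_C$ that changes $E^C$ is deterred by $E^C$.
\item If $\PO(R)\not\subseteq C$, then $E^C(R,x)>0$ for some $x\notin C$.
\item $E^C$ is anonymous, and renaming the alternatives in both $R$ and $C$ renames them in $E^C(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We give the construction in Step~1 and verify (b) and (c) in Steps~2 and~3.

\medskip\noindent\textbf{Step 1: Construction.} Let $K=4m$. For a voter $j$ and an alternative $x$, put $s_j(x)=|C\cap U_j(x)|$ and define the \emph{cost}
\[
d_j(x)=\begin{cases}K^{s_j(x)}&\text{if }x\in C,\\[2pt] K^{s_j(x)}\bigl(1+|U_j(x)|/m\bigr)&\text{if }x\notin C.\end{cases}
\]
Costs increase strictly from better to worse alternatives, and $d_j|_C$ only depends on how voter $j$ ranks $C$. Moreover,
\begin{equation}\label{eq:gap}
d_j(y)\leq2K^{s_j(y)}\quad\text{and}\quad d_j(c)\geq K^{s_j(y)+1}\qquad\text{if }y\notin C,\ c\in C,\text{ and }y\succ_j c.
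\end{equation}

A \emph{frame} is a pair $(S,\lambda)$ of a nonempty set $S\subseteq N$ and positive weights $(\lambda_j)_{j\in S}$ of one of two types. In the following, $\one$ is the all-ones vector in $\mathbb R^C$.
\begin{itemize}[itemsep=0pt]
\item Type I: the vectors $d_j|_C$ for $j\in S$ together with $\one$ are linearly independent, and each $\lambda_j$ lies in $\{1,K^{-1},\dots,K^{-m}\}$.
\item Type II: the vectors $d_j|_C$ for $j\in S$ are linearly independent, and $\sum_{j\in S}\lambda_jd_j|_C=\one$.
\end{itemize}
There are finitely many frames, and the set of frames only depends on $R|_C$.

Fix a frame, let $k=|S|$, and put
\[
D=\sum_{j\in S}\lambda_jd_j,\qquad\gamma=\min_{c\in C}D(c),\qquad W=\gamma-\min_{x\in A}D(x)\geq0.
\]
We will define a vector $z\in\mathbb R^A$ such that
\begin{equation}\label{eq:groves}
z(A)=0\qquad\text{and}\qquad\lambda_j\,d_j\cdot z=-W^k\quad\text{for all }j\in S.
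\end{equation}
If $W=0$, let $z=0$. If $W>0$, let $q$ be the uniform lottery on the minimizers of $D$. These lie outside $C$, and they are Pareto-optimal because the weights are positive. Let $\mu=kW^{k-1}$. We look for $z$ of the form $\mu q+r$, where $r$ vanishes outside $C$. Then \eqref{eq:groves} becomes
\[
r(C)=-\mu\qquad\text{and}\qquad\lambda_j\,d_j\cdot r=-W^k-\mu\lambda_j\,d_j\cdot q\quad\text{for all }j\in S.
\]
For type I, this system is solvable by linear independence. For type II, the last $k$ equations are solvable by linear independence. Since $D|_C=\one$ and $D\cdot q=1-W$, their sum reads $r(C)=-kW^k-\mu(1-W)=-\mu$, so they imply the first equation. In both cases, we let $r$ be the unique solution of least Euclidean norm.

Finally, $E^C(R)$ is the sum of the vectors $z$ over all frames. Property (a) holds by construction, and (d) holds because no step refers to the names of voters or alternatives.

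\medskip\noindent\textbf{Step 2: Property (b).} Consider a deviation of voter $i$ with $R|_C=R'|_C$, and mark the objects belonging to $R'$ with a prime. Both profiles have the same frames, and each frame has the same value of $\gamma$ in both. We claim that $d_i\cdot z'\geq d_i\cdot z$ for every frame. If $i\notin S$, then $z'=z$. If $i\in S$ and $W'=0$, then $d_i\cdot z'=0\geq d_i\cdot z$ by \eqref{eq:groves}.

Otherwise, $i\in S$ and $W'>0$. The vector $\lambda_i(d_i-d_i')=D-D'$ vanishes on $C$. Moreover, $D\cdot q'\geq\gamma-W$ and $D'\cdot q'=\gamma-W'$. Therefore,
\begin{align*}
\lambda_i\,d_i\cdot z'&=\lambda_i\,d_i'\cdot z'+\mu'\,(D-D')\cdot q'\\
&\geq-(W')^k+k(W')^{k-1}(W'-W)\ \geq\ -W^k\ =\ \lambda_i\,d_i\cdot z,
\end{align*}
where the last inequality is the convexity of $t\mapsto t^k$ on $[0,\infty)$. This proves the claim.

Summing over all frames shows that $v=E^C(R')-E^C(R)$ satisfies $d_i\cdot v\geq0$. Let $x_1\succ_i\dots\succ_i x_m$. Since $v(A)=0$, summation by parts gives
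\[
d_i\cdot v=\sum_{\ell=1}^{m-1}\bigl(d_i(x_\ell)-d_i(x_{\ell+1})\bigr)\,v(U_i(x_\ell)).
\]
All coefficients in this sum are negative. If $v\neq0$, some $v(U_i(x_\ell))$ is nonzero, so one of these numbers must be negative. This proves (b).

\medskip\noindent\textbf{Step 3: Property (c).} Let $y\in\PO(R)\setminus C$. It suffices to find a frame with $D(y)<\gamma$. For each $c\in C$, some voter prefers $y$ to $c$. Let $S$ be an inclusion-minimal set of voters that contains such a voter for every $c\in C$. By minimality, for each $j\in S$ there is an alternative $c_j\in C$ such that $j$ is the only member of $S$ who prefers $y$ to $c_j$. These alternatives are distinct, so $|S|\leq m$.

Put $e_j=d_j/d_j(c_j)$. For distinct $j,\ell\in S$, we have $c_\ell\succ_jy\succ_jc_j$ and hence $0<e_j(c_\ell)\leq1/K$. The linear system
\[
\sum_{j\in S}\nu_j\,e_j(c_\ell)=1\qquad\text{for all }\ell\in S
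\]
thus has ones on its diagonal, and the other coefficients of each equation sum to less than $1/4$. Its matrix is therefore invertible, which shows that the vectors $d_j|_C$ for $j\in S$ are linearly independent. The unique solution satisfies $|\nu_\ell-1|\leq\frac14\max_j|\nu_j|$ for all $\ell$. This yields $\max_j|\nu_j|\leq\frac43$ and then $\frac23\leq\nu_\ell\leq\frac43$.

\emph{Case 1: $C=\{c_j\colon j\in S\}$.} The weights $\lambda_j=\nu_j/d_j(c_j)$ define a frame of type II, so $\gamma=1$. By \eqref{eq:gap}, $D(y)\leq m\cdot\frac43\cdot\frac2K=\frac23<\gamma$.

\emph{Case 2: some $c\in C$ differs from all $c_j$.} Each $e_j(c)$ is a power of $K$ with a nonzero integer exponent. If some exponent is positive, then $\sum_j\nu_je_j(c)\geq\frac23K>1$. Otherwise, $\sum_j\nu_je_j(c)\leq m\cdot\frac43\cdot\frac1K<1$. Any representation of $\one$ as a linear combination of the vectors $e_j|_C$ must have the coefficients $\nu_j$, so there is none. Hence, the weights $\lambda_j=K^{-s_j(y)}$ define a frame of type I. By \eqref{eq:gap} and the choice of $S$, we have $D(y)\leq2m<K\leq\gamma$.
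\end{proof}

\thmneutral*
\begin{proof}
For $R\in\D_0$, define $C_1=T(R)$ and $C_{\ell+1}=C_\ell\cup\{x\in A\colon E^{C_\ell}(R,x)>0\}$. By parts (a) and (c) of Lemma~\ref{lem:extension}, these sets are contained in $\PO(R)$ and grow strictly until they reach it. Hence, $C_m=\PO(R)$. We use the layers
\[
\RD,\quad B^{C_1},\quad E^{C_1},\quad B^{C_2},\quad E^{C_2},\quad\dots,\quad B^{C_m},\quad E^{C_m},
\]
where the sets $C_\ell$ are computed from the profile at which the layer is evaluated. All layers are anonymous and neutral.

For (L1), note that the first nonzero layer is $\RD$ at every $x\in C_1$ and $E^{C_\ell}$ at every $x\in C_{\ell+1}\setminus C_\ell$, and that it is positive in both cases. Outside $\PO(R)$, all layers vanish.

For (L2), consider a deviation within $\D_0$. Either $\RD$ deters it, or $\RD$ and $C_1$ are unchanged. Suppose inductively that $C_\ell$ and all layers before $B^{C_\ell}$ are unchanged. By Lemma~\ref{lem:borda}, either $B^{C_\ell}$ deters the deviation, or this layer is unchanged and $R|_{C_\ell}=R'|_{C_\ell}$. In the latter case, Lemma~\ref{lem:extension}(b) shows that either $E^{C_\ell}$ deters the deviation, or both $E^{C_\ell}$ and $C_{\ell+1}$ are unchanged.

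Lemma~\ref{lem:layers} now yields an anonymous, neutral, and weakly strategyproof SDS on $\D_0$ with support $\PO(R)$, and Lemma~\ref{lem:condorcet} extends it to $\mathcal L^N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exante}}\label{app:exante}

For $C\subseteq A$ with $|C|\geq3$ and $b\in C$, let $v^{C,b}=\one_C-|C|\,\one_b$. Suppose that $a$ and $b$ are the best and the second-best alternative of voter $i$ in $C$. Then $v^{C,b}(U_i(a))=1$ and $v^{C,b}(U_i(b))=2-|C|<0$. Consequently,
\begin{equation}\label{eq:shift}
\text{a layer deters a deviation of voter $i$ if it changes by a nonzero multiple of $v^{C,b}$.}
\end{equation}
This gives almost complete freedom in choosing the support.

\begin{lemma}\label{lem:support}
Let $Z$ assign to each $R\in\D_0$ a set $Z(R)\supseteq T(R)$ of alternatives, with equality if $|T(R)|=2$. There is a weakly strategyproof SDS $f$ on $\D_0$ with $\supp f(R)=Z(R)$ for all $R$. If $Z$ is anonymous, $f$ can be chosen to be anonymous. If $Z$ is neutral and $n\geq4$, $f$ can be chosen to be neutral.
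\end{lemma}
\begin{proof}
Write $T=T(R)$. We use the layers $\RD$, $B^T$, $H_1$, $H_2$, and $u_{Z(R)}-u_T$. Here, $H_1$ and $H_2$ are zero if $|T|=2$, and they will always vanish outside $T$. Thus, (L1) holds and the support is $Z(R)$. If a deviation is deterred by neither $\RD$ nor $B^T$, it changes none of these two layers, and $T$ and $R|_T$ are unchanged. If $|T|=2$, the remaining layers are zero. For (L2), it therefore suffices to treat the case $|T|\geq3$ and to show that, whenever ${\succ_i'}\neq{\succ_i}$, one of $H_1$ and $H_2$ changes and the first one that does deters the deviation.

For the first construction, fix an injective map $h$ from rankings to real numbers, and let $b_j$ be voter $j$'s second-best alternative in $T$. Put
\[
H_1(R)=\sum_{j\in N}h(\succ_j)\,v^{T,b_j}\qquad\text{and}\qquad H_2(R)=0.
\]
The deviation changes $H_1$ by $(h(\succ_i')-h(\succ_i))\,v^{T,b_i}$, so \eqref{eq:shift} applies. All layers are anonymous if $Z$ is.

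For the second construction, assume that $n\geq4$. For two rankings, let $\pi(\succ,\succ')$ be the permutation of $\{1,\dots,m\}$ that maps the position of each alternative in $\succ$ to its position in $\succ'$. This permutation is invariant under renaming the alternatives, and together with either ranking it determines the other one. Fix an injective map $h$ from permutations to real numbers. Let $C$ consist of voter $1$'s three best alternatives in $T$, and let $b_j$ now be voter $j$'s second-best alternative in $C$. Since $n\geq4$, there are voters $j<k$ with $b_j=b_k$. Take the lexicographically first such pair and put
\[
H_1(R)=h(\pi(\succ_j,\succ_k))\,v^{C,b_j}\qquad\text{and}\qquad H_2(R)=\sum_{\ell\in N\setminus\{j,k\}}h(\pi(\succ_j,\succ_\ell))\,v^{C,b_\ell}.
\]
The set $C$, the alternatives $b_\ell$, and the pair $(j,k)$ only depend on $T$ and $R|_T$, so the deviation does not affect them. If $i\in\{j,k\}$, then $H_1$ changes by a nonzero multiple of $v^{C,b_i}$. Otherwise, $H_1$ is unchanged and $H_2$ changes by such a multiple. Again, \eqref{eq:shift} applies. All layers are neutral if $Z$ is.
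\end{proof}

To prove \emph{ex ante} efficiency, we call a nonzero vector $\eta\in\mathbb R^A$ an \emph{improvement} in $R$ if $\eta(A)=0$ and $\eta(U)\geq0$ for all upper contour sets $U$ of all voters.

\begin{lemma}\label{lem:improvement}
If a lottery $p$ is not \emph{ex ante} efficient in $R$, there is an improvement whose negative entries all lie in $\supp p\setminus T(R)$. Moreover, every improvement $\eta$ satisfies
\begin{equation}\label{eq:improvement}
\sum_{y\in A}\eta(y)\,M_R(y,x)\geq n\,|\eta(x)|\qquad\text{for all }x\in A.
\end{equation}
\end{lemma}
\begin{proof}
If all voters weakly prefer $q\neq p$ to $p$, then $q-p$ is an improvement. It is nonnegative outside $\supp p$, and also on $T(R)$, since each alternative in $T(R)$ forms an upper contour set by itself.

The contribution of voter $j$ to the left-hand side of \eqref{eq:improvement} is
\[
\eta(U_j(x)\setminus\{x\})-\eta(A\setminus U_j(x))=\eta(U_j(x)\setminus\{x\})+\eta(U_j(x)).
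\]
The two summands on the right are nonnegative and differ by $|\eta(x)|$, so their sum is at least $|\eta(x)|$.
\end{proof}

\thmexante*
\begin{proof}
A lottery $p$ is \emph{maximal} in $R$ if $\sum_yp(y)M_R(y,x)\geq0$ for all $x$ \citep{Fis84}. Maximal lotteries exist by the minimax theorem, and they form a convex set. Hence, there is a maximal lottery $p$ whose support contains the supports of all others. This support is the \emph{essential set} $\ES(R)$ \citep{DL99}. For $R\in\D_0$, let
\[
Z(R)=\begin{cases}T(R)&\text{if }|T(R)|=2,\\ T(R)\cup\ES(R)&\text{if }|T(R)|\geq3.\end{cases}
\]
The map $Z$ is anonymous and neutral.

\medskip\noindent\textbf{Claim 1: Every lottery with support in $T(R)\cup\ES(R)$ is \emph{ex ante} efficient.} This slightly extends the known efficiency of maximal lotteries \citep[see][]{ABBB18}. By Lemma~\ref{lem:improvement}, it suffices to rule out an improvement $\eta$ that is nonnegative outside $\ES(R)$. Since $M_R$ is skew-symmetric, the numbers $\psi(y)=\sum_xp(x)M_R(y,x)$ are nonpositive and satisfy $\sum_yp(y)\psi(y)=0$. Hence, $\psi$ vanishes on $\ES(R)$, and \eqref{eq:improvement} yields
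\[
0\geq\sum_y\eta(y)\psi(y)\geq n\sum_xp(x)\,|\eta(x)|.
\]
So $\eta$ vanishes on $\ES(R)$ and has no negative entry, which is impossible.

\medskip\noindent\textbf{Claim 2: If $R\in\D_0$, every alternative has a challenger in $\ES(R)$.} Suppose first that $\ES(R)=\{x\}$. Then $M_R(x,y)\geq0$ for all $y$, and $Y=\{y\neq x\colon M_R(x,y)=0\}$ is nonempty because $R\in\D_0$. Let $q$ be a maximal lottery of $R|_Y$. For small $\delta>0$, the lottery $(1-\delta)\one_x+\delta q$ has expected margin zero against $x$, nonnegative expected margin against each alternative in $Y$, and positive expected margin against all others. It is therefore maximal, a contradiction. Hence, $|\ES(R)|\geq2$. For every $x$, the inequality $\sum_{y\neq x}p(y)M_R(y,x)\geq0$ now shows that some $y\in\ES(R)\setminus\{x\}$ has $M_R(y,x)\geq0$.

\medskip
Let $f$ be an SDS as given by Lemma~\ref{lem:support} for $Z$. By Claim~2 and Lemma~\ref{lem:condorcet}, $f^{\CW}$ is weakly strategyproof, and by Claim~1, it is \emph{ex ante} efficient. This proves 1) for all $n$ and 2) for $n\geq4$.

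For the remaining cases, we show that $\RD^{\CW}$ is weakly strategyproof if $n\leq4$. This SDS is anonymous, neutral, and \emph{ex ante} efficient by Claim~1. If $n\leq2$, all profiles in $\D_0$ have $|T(R)|=2$, so Lemma~\ref{lem:condorcet} applies. If $n\in\{3,4\}$, only Case~2 in the proof of that lemma needs a new argument. So let $x$ be the Condorcet winner of $R$, and let $R'\in\D_0$. Some voter $j\neq i$ has a favorite alternative $t\neq x$, since $x$ would otherwise be the Condorcet winner of $R'$. If $t\succ_ix$, at least half of the voters would prefer $t$ to $x$ in $R$. Thus, $x\succ_it$. Since $\RD(R',t)>0$, the deviation is deterred.
\end{proof}

We have just verified Remark~2 for $n\leq4$. For $m\leq4$, take the construction for Theorem~\ref{thm:neutral} and set all layers except $\RD$ to zero at profiles with $|T(R)|=2$. Lemmas~\ref{lem:condorcet} and~\ref{lem:layers} still apply. On $\D_0$, the support now contains at most one alternative $y\notin T(R)$, and $y$ is Pareto-optimal. If an improvement $\eta$ were negative only at $y$, the inequalities $\eta(U_j(y))\geq0$ would force all alternatives with a positive entry to Pareto-dominate $y$. So this SDS is \emph{ex ante} efficient by Lemma~\ref{lem:improvement}.

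\subsection{Proof of Theorem~\ref{thm:all}}

\thmall*
\begin{proof}
We define layers $g_0,\dots,g_5$ on $\D_0$ and write $T=T(R)$. Let $g_0=\RD$. If $|T|=2$, all other layers are zero. The outcome is then \emph{ex ante} efficient by Lemma~\ref{lem:improvement}, and (C1) and (C2) hold by Lemma~\ref{lem:condorcet}. A deviation that does not change $\RD$ does not change $T$, so we may assume from now on that $|T|\geq3$.

\medskip\noindent\textbf{Step 1: Fixing the profile approximately.} Let $g_1=B^T$. For $b\in T$, let $N_b$ be the set of voters whose second-best alternative in $T$ is $b$, and let $R_b$ be the subprofile of their rankings. Fix a real-valued function $h$ on subprofiles that takes the same value on two subprofiles if and only if they are isomorphic, that is, equal up to renaming voters and alternatives. Put
\[
g_2(R)=\sum_{b\in T}h(R_b)\,v^{T,b}.
\]
A deviation of voter $i$ that changes neither $g_0$ nor $g_1$ preserves $T$ and all sets $N_b$. If $i\in N_b$, it changes $g_2$ by $(h(R_b')-h(R_b))\,v^{T,b}$. By \eqref{eq:shift}, it is deterred unless $R_b$ and $R_b'$ are isomorphic.

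Call a deviation within $\D_0$ \emph{silent} if it changes none of $g_0$, $g_1$, and $g_2$. The reverse of a silent deviation is silent, so the profiles reachable from $R$ by sequences of silent deviations form an equivalence class $[R]$. Let $\beta_R(x)=\sum_{y\in A}M_R(x,y)$. We claim that, for all $R'\in[R]$ and all $x,y\in A$,
\begin{equation}\label{eq:variation}
|M_R(x,y)-M_{R'}(x,y)|\leq2m^3-2m^2\qquad\text{and}\qquad|\beta_R(x)-\beta_{R'}(x)|\leq2m^3.
\end{equation}

To see this, note the following fact. If a finite sequence of numbers takes at most $\nu$ values and consecutive terms differ by at most $\delta$, then its first and last term differ by at most $(\nu-1)\delta$. Indeed, one can cut out the part between any two equal terms until no value is repeated.

Now follow a sequence of silent deviations from $R$ to $R'$, and fix $b\in T$. All subprofiles of $N_b$ along the way are isomorphic to $R_b$. So the margin of $x$ over $y\neq x$ within this group only takes values that occur as margins in $R_b$. There are at most $m(m-1)$ such values, and each step changes the margin by at most $2$. Likewise, the group's contribution to $\beta(x)$ takes at most $m$ values, and each step changes it by at most $2(m-1)$. Summing the resulting bounds over the at most $m$ groups proves \eqref{eq:variation}.

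\medskip\noindent\textbf{Step 2: Adding contenders.} Let $Q$ be the set of alternatives that are contenders in some profile of $[R]$, and let $\varphi(y)=\max_{R'\in[R]}\beta_{R'}(y)$. Both $Q$ and $\varphi$ are unchanged by silent deviations. By \eqref{eq:variation},
\begin{equation}\label{eq:strong}
M_R(y,x)<2m^3\quad\text{and}\quad|\varphi(y)-\beta_R(y)|\leq2m^3\qquad\text{for all }x\in Q\text{ and }y\in A.
\end{equation}
If $Q=\emptyset$, let $X=\emptyset$ and $g_3=g_4=0$. Otherwise, let $X=\{x\}$ if $x$ is the Condorcet winner of $R|_Q$ (which includes the case $Q=\{x\}$), and let $X=Q$ if $R|_Q$ has no Condorcet winner. Put $C=T\cup X$ and
\[
g_3(R)=u_X-u_T,\qquad g_4(R)=B^C(R).
\]
For fixed $Q$, the map $R\mapsto u_X$ is the Condorcet rule of \citet{PS86} on $Q$. It is weakly strategyproof, as one also sees by applying Lemma~\ref{lem:condorcet} to the constant SDS $u_Q$ on the set of alternatives $Q$. Hence, a silent deviation is either deterred by $g_3$ or leaves $X$ unchanged. In the latter case, it is either deterred by $g_4$ or leaves $R|_C$ unchanged.

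\medskip\noindent\textbf{Step 3: Adding challengers.} Call $R$ \emph{critical} if $X=\{x\}$ and $x$ has no challenger in $T$. If $R$ is not critical, let $Z=\emptyset$ and $g_5(R)=0$. If $R$ is critical, define the integers
\[
\sigma(y)=2mn\,M_R(y,x)+\varphi(y)\qquad\text{for }y\neq x.
\]
Let $s$ be their maximum and $Z$ the set of maximizers. Let $\kappa=\max_{y\neq x}M_R(y,x)$ and $Y=\{y\neq x\colon M_R(y,x)=\kappa\}$. Since $|\varphi(y)|<mn$ for all $y$, the set $Z$ consists of the alternatives in $Y$ that maximize $\varphi$ within $Y$. As $R\in\D_0$, we have $\kappa\geq0$. So all elements of $Z$ are challengers of $x$, and $Z\cap C=\emptyset$. Put
\[
\mu=m^s|Z|\qquad\text{and}\qquad g_5(R)=m^s\one_Z-\mu\,u_C.
\]

Consider a deviation of voter $i$ that changes none of $g_0,\dots,g_4$. It preserves $\varphi$, $T$, $X$, and $R|_C$, so either both profiles are critical or neither is. Assume that both are, and mark the objects belonging to $R'$ with a prime. If $\mu'>\mu$, the entry of $g_5$ at voter $i$'s favorite alternative drops, because this alternative lies in $C$. The deviation is then deterred.

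Suppose that $\mu'\leq\mu$. Since $1\leq|Z|,|Z'|<m$, this implies $s'\leq s$. Let $L=\{y\in A\colon x\succeq_iy\}$. By \eqref{eq:margin}, we have $\sigma'(y)\geq\sigma(y)$ for $y\in L\setminus\{x\}$ and $\sigma'(y)\leq\sigma(y)$ for $y\notin L$. Hence, if $Z\cap L\neq\emptyset$, then $s'=s$ and $Z\cap L\subseteq Z'$. The deviation therefore does not decrease the first term in
\[
g_5(R,L)=m^s|Z\cap L|-\mu\,u_C(L).
\]
If $\mu'<\mu$, then $g_5(R',L)>g_5(R,L)$ because $x\in C\cap L$. If $\mu'=\mu$, then $s'=s$ and $|Z'|=|Z|$. In this case, either $Z'=Z$ and $g_5$ is unchanged, or there is some $z\in Z'\setminus Z$. Such an alternative satisfies $\sigma'(z)>\sigma(z)$ and thus lies in $L$, so again $g_5(R',L)>g_5(R,L)$. The entries of $g_5$ sum to zero, so this inequality means that $A\setminus L$ is an upper contour set on which $g_5$ decreases. This completes the proof of (L2).

\medskip\noindent\textbf{Step 4: Weak strategyproofness.} The first nonzero layer is $g_0$ on $T$, $g_3$ on $X\setminus T$, and $g_5$ on $Z$. It is positive in each case, and all layers vanish elsewhere, so (L1) holds. Renaming voters or alternatives maps silent deviations to silent deviations, so all layers are anonymous and neutral. Lemma~\ref{lem:layers} yields an anonymous, neutral, and weakly strategyproof SDS $f$ on $\D_0$ with $\supp f(R)=T\cup X\cup Z$.

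Condition (C1) is clear. For (C2), let $x$ be a contender in $R$, so $x\in Q$. If $R|_Q$ has no Condorcet winner, $x$ has a challenger in $Q=X$. If $R|_Q$ has a Condorcet winner other than $x$, this winner is a challenger of $x$ in $X$. If $x$ is the Condorcet winner of $R|_Q$, it has a challenger in $T$ or in $Z$. By Lemma~\ref{lem:condorcet}, $f^{\CW}$ is weakly strategyproof.

\medskip\noindent\textbf{Step 5: \emph{Ex ante} efficiency.} By Lemma~\ref{lem:improvement}, it suffices to rule out an improvement $\eta$ whose negative entries all lie in $X\cup Z$.

\emph{Case 1: $R$ is not critical.} After rescaling, $\eta=p-q$ for two lotteries with disjoint supports, and $\supp q\subseteq Q$. We multiply \eqref{eq:improvement} by $q(x)$ and sum over $x$. Since $\sum_{x,y}q(y)q(x)M_R(y,x)=0$, this gives
\[
\sum_{x,y}p(y)\,q(x)\,M_R(y,x)\ \geq\ n\sum_xq(x)^2\ \geq\ \frac nm\ \geq\ 2m^3.
\]
By \eqref{eq:strong}, the left-hand side is less than $2m^3$, a contradiction.

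\emph{Case 2: $R$ is critical, with $X=\{x\}$.} Using $\eta(A)=0$, we can write \eqref{eq:improvement} for $x$ as
\[
n\,|\eta(x)|\ \leq\ \sum_{y\neq x}\eta(y)\bigl(M_R(y,x)-\kappa\bigr)-\kappa\,\eta(x).
\]
Every term of the sum is nonpositive, because $\eta(y)<0$ and $y\neq x$ imply $y\in Z\subseteq Y$. Moreover, $0\leq\kappa<n$ by \eqref{eq:strong}. It follows that $\eta(x)=0$ and that every term of the sum is zero. Thus, $\eta$ vanishes outside $Y$, and it is negative only at maximizers of $\varphi$ within $Y$. As $\eta(Y)=0$, we obtain $\sum_y\eta(y)\varphi(y)\leq0$.

On the other hand, summing \eqref{eq:improvement} over all alternatives gives $\sum_y\eta(y)\beta_R(y)\geq n\sum_y|\eta(y)|$. Together with \eqref{eq:strong}, this yields
\[
\sum_y\eta(y)\varphi(y)\ \geq\ (n-2m^3)\sum_y|\eta(y)|\ >\ 0,
\]
a contradiction. Hence, $f^{\CW}$ is \emph{ex ante} efficient.
\end{proof}

\end{document}
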